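\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\bf Fuzzy Coordinate and Momentum Distributions\\ and Linearity of Quantum Particle Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In fuzzy mechanics a massive particle is characterized by its coordinate density $w$ and its momentum density $w_p$. These two densities do not determine the state, yet they are shown here to determine both the state space and the dynamics, in any dimension. The set of pairs $(w,w_p)$ has no quaternionic Hilbert space model and essentially one complex model. Consequently, the linearity theorem of Gisin and Jordan holds for continuous maps when its hypothesis is imposed on these two observables alone. A nonlinear, nonlocal evolution operator with a weak continuity property is of Schr\"odinger form, provided that $w$ obeys the continuity equation and the rate of change of $w_p$ respects probabilistic mixing. Finally, no evolution operator is needed. For a dense $G_\delta$ set of finite-energy initial states, every motion which obeys the continuity equation and conserves $w_p$ solves the free Schr\"odinger equation up to a phase. The same is proved for the corresponding balance laws in external fields, including the Coulomb field.
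\end{abstract}

\section{Introduction}

Quantum mechanics (QM) admits many formulations, and each attempt to reconstruct it from geometric or statistical premises meets the same two questions. One has to explain why the states form a complex Hilbert space and why they evolve linearly. In the fuzzy mechanics (FM) of Mayburov \cite{May}, the particle is a fuzzy point with coordinate density $w$ and momentum density $w_p$. A complex amplitude is chosen there as the minimal ansatz, and the Schr\"odinger Hamiltonian is extracted from the flow continuity equation for $w$. That derivation treats the evolution operator as linear, its free part as a differential polynomial, and the potential as an additive term. For linearity it appeals to the theorem of Jordan \cite{Jor}.

The known proofs of linearity require much information about the evolution. Wigner's theorem assumes that all transition probabilities are conserved. The arguments of Gisin, of Simon, Bu\v zek and Gisin, and of Jordan \cite{Gis,SBG,Jor} require the evolved statistics of \emph{all} observables to be affine in the initial density matrix. Wilson and Ormrod \cite{WO} assume that the evolution can be applied to a part of a composite system. Coordinate statistics alone do not suffice, as the nonlinear gauge transformations of Doebner, Goldin and Nattermann show \cite{DGN}. Signalling has also been tested directly for particular local nonlinear equations \cite{Lue}.

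Derivations from the continuity equation need further input as well. Klein \cite{Kle} postulates linearity. Dunkley \cite{Dun} works in a class of local first-order Hamiltonian theories and requires projective linearity. Bondar et al.\ \cite{Bon} start from the Ehrenfest relations, but assume unitary evolution. The recent equivalence theorems of Khesin and Modin \cite{KM} concern the full Madelung system, which already contains the quantum potential.

In this paper it is shown that the two distributions from which FM starts are sufficient. Theorem~1 proves that the choice of complex amplitudes is forced, and it reduces the hypothesis of the Gisin--Jordan argument from all observables to two. Theorem~2 derives the Schr\"odinger Hamiltonian, together with its potential, without assuming linearity, locality, finite order or any symmetry. Theorem~3, the main result, dispenses with the evolution operator and with mixtures. It states that for generic initial states the balance laws for $w$ and $w_p$ have only one solution, the Schr\"odinger one.

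All three proofs add to the state some remote wave packets, whose interference with the state records its phase in $w_p$. This device comes from off-axis holography \cite{LU} and from phase retrieval for separated objects \cite{Les}. The passage to infinite separation is a simple case of concentration-compactness \cite{Lio}, and the use of Baire category to prove generic uniqueness goes back to Orlicz.

Section 2 introduces the structures used. Section 3 treats the state space, and section 4 nonlinear evolution operators. In section 5 the dynamics is obtained from the balance laws. Section 6 contains concluding remarks, and three lemmas are proved in the appendix.

\section{Fuzzy Coordinate and Momentum Structures}

We adopt the kinematics of \cite{May}, with $\hbar=1$ and any dimension $d\ge1$. A particle of mass $\mu$ with density $w$ and flow velocity $\nabla\gamma/\mu$ is described by $\eta=w^{1/2}e^{i\gamma}\in\cH=L^2(\R^d)$, so that
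\[
 w=|\eta|^2,\qquad w_p=|\hat\eta|^2,\qquad J(\eta)=\mu^{-1}\im(\bar\eta\nabla\eta).
\]
Here $\hat\eta$ is the unitary Fourier transform and $J$ is the flow of $w$. We allow unnormalized vectors and write $\langle f,g\rangle=\int\bar fg$ and $\tau_yf=f(\cdot-y)$. Further, $\cD=C_c^\infty(\R^d)$, $\cH^1$ is the Sobolev space of vectors with finite kinetic energy, and $\cH^{-1}$ is its dual. The letter $\lambda$ always denotes a number of modulus one.

We call $\Pi(\eta)=(w,w_p)$ the \emph{fuzzy pair} of $\eta$. The set $\cP=\Pi(\cH)$ of all pairs carries the $L^1\times L^1$ metric. A vector $\eta$ is \emph{Pauli unique} if its pair is shared only by the vectors $\lambda\eta$. Not every vector is: the two Gaussians $\exp[-(1\pm i)|x|^2]$ have the same pair, and non-unique vectors are even dense \cite{CH}.

It is convenient to describe $w_p$ by means of the correlation
\begin{equation}\label{cor}
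 (f\star g)(y)=\int f(x+y)\overline{g(x)}\,dx=\langle\tau_yg,f\rangle
 =\int\hat f(p)\overline{\hat g(p)}\,e^{ipy}dp .
\end{equation}
Thus $\eta\star\eta$ and $w_p$ determine each other. The function $f\star g$ is bounded by $\|f\|\|g\|$ and tends to zero at infinity. It vanishes outside $\operatorname{supp}f-\operatorname{supp}g$. If $\hat g\ne0$ almost everywhere (a.e.), then $f\star g$ determines $f$. This is the case for Gaussians and for nonzero $g\in\cD$.

Let a quantity $q(\eta)$ be defined on the unit vectors of $\cH$ or of $\cD$. We say that $q$ obeys the \emph{mixing rule} if, for finite mixtures, the mean $\sum P_iq(\eta_i)$ depends only on the density matrix $\sum P_i|\eta_i\rangle\langle\eta_i|$. This is the condition to which the no-signalling argument leads \cite{Gis,SBG}.

Such a $q$ extends to a linear map on the real span of the projectors. Indeed, a linear relation between projectors becomes an equality of two mixtures when its positive and negative terms are separated and divided by their common trace. Hence, if we put $q(s\eta)=s^2q(\eta)$ for $s\ge0$, then $q$ is \emph{quadratic}: it is the diagonal of a symmetric real-bilinear map.

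The remote packets will be placed as follows. Put $a_j=2^j-1$ for $j\ge0$, so that $a_0=0$, $a_1=1$, $a_2=3$. The differences $a_i-a_j$ with $i\ne j$ are nonzero and pairwise distinct. Put $y_n=(n,0,\dots,0)$, and for a bounded sequence $\phi_n\in\cH$ write $\phi_{n,j}=\tau_{-a_jy_n}\phi_n$. We say that $\phi_n$ \emph{splits with profiles} $\alpha_0,\alpha_1,\dots$ if
\[
 \phi_{n,j}\rightharpoonup\alpha_j\ \text{ weakly for every }j,\qquad
 \|\phi_n\|^2\to\sum_j\|\alpha_j\|^2 .
\]
The limits may be taken along a subsequence or along a free ultrafilter.

\begin{lemma}\label{L1}
Let $\phi_n$ split with profiles $\alpha_j$, and let $l$ be an integer.

(a) If $l$ is not one of the $a_j$, then $\tau_{-ly_n}\phi_n\rightharpoonup0$.

(b) For every $z$, $\ (\phi_n\star\phi_n)(z+ly_n)\to\sum_{a_i-a_j=l}(\alpha_i\star\alpha_j)(z)$.

(c) If $\phi_n'$ splits with the same profiles, then $\|\phi_n-\phi_n'\|\to0$.
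\end{lemma}

\begin{lemma}\label{L2}
Let $\rho,\rho_0,\rho_1,\rho_2$ be nonnegative and integrable. Suppose that $|\phi_n|^2-\sum_{j\le2}\tau_{a_jy_n}\rho_j\to0$ in $L^1$, and that $|\hat\phi_n|^2\le\rho+r_n$ with $r_n\to0$ in $L^1$. Then $\phi_n$ splits along any free ultrafilter, with $|\alpha_j|^2=\rho_j$ for $j\le2$ and $\alpha_j=0$ for $j>2$.
\end{lemma}

\begin{lemma}\label{L3}
(a) Let $g\in\cD$ be nonnegative and nonzero. If $|\beta_1|=|\beta_2|=g$ and $\beta_2\star\beta_1=g\star g$, then $\beta_1=\beta_2=\lambda g$.

(b) Pauli unique vectors are dense in $\cH$.
\end{lemma}

\section{Particle States and Their Fuzzy Pairs}

In \cite{May} complex amplitudes are preferred to other possibilities, such as quaternions, on grounds of economy. Other arguments for the complex field use the uncertainty principle or Poincar\'e symmetry \cite{Stu,MO}. Here we show that the set $\cP$ already decides the question.

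Let $\cK$ be a Hilbert space over the reals, the complex numbers or the quaternions. Let coordinate and momentum be represented on $\cK$ by two arbitrary normalized positive operator-valued measures on $\R^d$. They may be unsharp, and no commutation relation or covariance is assumed. A vector $\psi\in\cK$ then has a pair of distributions $\Lambda(\psi)=(E_\psi,F_\psi)$, each of total mass $\|\psi\|^2$.

\begin{theorem}\label{T1}
Suppose that $\Lambda(\cK)$ is a dense subset of $\cP$. Then there is a real-linear isometry $W:\cK\to\cH$ with $\Lambda(\psi)=\Pi(W\psi)$ for all $\psi$. Moreover:

(a) $\cK$ is not quaternionic;

(b) if $\cK$ is complex, $W$ is unitary or antiunitary;

(c) if $\cK$ is real, $W\cK$ is either $\cH$ or a real hyperplane in $\cH$, and it is $\cH$ if the coordinate observable is projection-valued.
\end{theorem}

The hyperplane case does occur. Every ray meets every real hyperplane, so the restriction of $\Pi$ to a closed hyperplane still takes all values in $\cP$.

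\begin{proof}
\emph{Construction of $W$.} Let $E(\psi,\xi)$ and $F(\psi,\xi)$ be the symmetric real-bilinear maps with diagonals $E_\psi$ and $F_\psi$. They take values in $L^1$. Since $E_{\psi+s\xi}\ge0$ a.e.\ for all rational $s$, we have $|E(\psi,\xi)|\le(E_\psi E_\xi)^{1/2}$ a.e.

Fix a free ultrafilter and a nonzero $g\ge0$ in $\cD$. Put $c_n=\tau_{y_n}g+\tau_{3y_n}g$, and choose $\xi_n\in\cK$ with $\Lambda(\xi_n)-\Pi(c_n)\to0$. For a given $\psi\in\cK$ choose $\phi_n\in\cH$ with
\[
 \Pi(\phi_n)=\Lambda(\psi+\xi_n).
\]
The densities $E_{\xi_n}$ are bounded in $L^1$ and tend to zero in $L^1_{\rm loc}$, so $E(\psi,\xi_n)\to0$ in $L^1$. Also $F_{\psi+\xi_n}\le2F_\psi+2F_{\xi_n}$ and $|\hat c_n|^2\le4|\hat g|^2$. By Lemma~\ref{L2}, $\phi_n$ splits with three profiles satisfying
\[
 |\alpha_0|^2=E_\psi,\qquad|\alpha_1|=|\alpha_2|=g .
\]
Put $C_\psi(y)=\int F_\psi e^{ipy}dp$ and $G_n(\psi)(y)=2\int F(\psi,\xi_n)e^{ipy}dp$. Then, uniformly in $y$,
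\[
 \phi_n\star\phi_n=C_\psi+c_n\star c_n+G_n(\psi)+o(1).
\]
The function $C_\psi$ vanishes at infinity, while $G_n(\psi)$ is real-linear in $\psi$ and bounded by $2\|\psi\|\|\xi_n\|$. So the ultrafilter limits $G^l(\psi)(z)=\lim G_n(\psi)(z+ly_n)$ exist and are real-linear in $\psi$. Lemma~\ref{L1}(b) with $l=2,-1,0$ gives
\begin{align}
 \alpha_2\star\alpha_1&=g\star g+G^2(\psi),\label{e1}\\
 \alpha_0\star\alpha_1&=G^{-1}(\psi),\label{e2}\\
 \textstyle\sum_{j\le2}\alpha_j\star\alpha_j&=C_\psi+2\,g\star g+G^0(\psi).\label{e3}
\end{align}
By (\ref{e1}), $|G^2(\psi)|\le2\|g\|^2$ for all $\psi$, so linearity forces $G^2=0$. Lemma~\ref{L3}(a) then gives $\alpha_1=\alpha_2=\lambda g$.

Define $W\psi=\bar\lambda\alpha_0$. Equation (\ref{e2}) reads $W\psi\star g=G^{-1}(\psi)$. Hence $W\psi$ does not depend on the choice of $\phi_n$, and $W$ is real-linear. Equation (\ref{e3}) becomes $W\psi\star W\psi-C_\psi=G^0(\psi)$. The left side is even in $\psi$ and the right side is odd, so both vanish. Thus $\Pi(W\psi)=\Lambda(\psi)$, and in particular $W$ is isometric.

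\emph{The range of $W$.} The real subspace $V=W\cK$ is closed. Let $f\ne0$ be Pauli unique, and choose $v_n\in V$ with $\Pi(v_n)\to\Pi(f)$. By Lemma~\ref{L2} with $\rho_1=\rho_2=0$ and by Lemma~\ref{L1}(c), $v_n$ converges in norm along the ultrafilter. The limit has the pair $\Pi(f)$, so
\begin{equation}\label{line}
 W\psi=\lambda f\quad\text{for some }\psi\in\cK\text{ and some }\lambda .
\end{equation}
Multiplication of $\psi$ by a unit scalar does not change $\Lambda(\psi)$. Therefore $W$ maps all scalar multiples of $\psi$ into $\mathbb Cf$. In the quaternionic case this would embed a real space of dimension four into one of dimension two, which proves (a).

In the complex case it gives $\mathbb Cf\subset V$, so $V=\cH$ by Lemma~\ref{L3}(b). Put $I=W\,i\,W^{-1}$. The vector $If$ has the same pair as $f$, and $\re\langle f,If\rangle=0$. Hence $If=\pm if$ for Pauli unique $f$, and by continuity for every $f$. A vector space is not the union of two proper subspaces, so the sign is the same for all $f$. This proves (b).

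In the real case suppose that $\zeta_1,\zeta_2$ are orthonormal and orthogonal to $V$ with respect to $\re\langle\cdot,\cdot\rangle$. By (\ref{line}), $\overline{\langle\zeta_1,f\rangle}\langle\zeta_2,f\rangle$ is real for Pauli unique $f$, hence for all $f$. Then $|\zeta_1\rangle\langle\zeta_2|$ is self-adjoint and $\zeta_2$ is a real multiple of $\zeta_1$, a contradiction. So $V$ has real codimension at most one.

If the coordinate observable is projection-valued, then for each Borel set $A$ every $\psi$ is a sum of two vectors localized in $A$ and in its complement. It follows that $V$, and hence its real orthogonal complement, is invariant under multiplication by all indicator functions. No real line has this property, so $V=\cH$.
\end{proof}

The construction of $W$ and part (b) used only that $\Lambda$ is quadratic, normalized, insensitive to unit scalars, and has its range dense in $\cP$. This gives a linearity theorem for evolution over a finite time.

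\begin{corollary}\label{C1}
Let $T$ map the rays of $\cH$ into themselves and have dense range. Suppose that the coordinate and momentum densities of $T\eta$ obey the mixing rule as functions of $\eta$. Then there is a unitary or antiunitary $W$ with $\Pi(T\eta)=\Pi(W\eta)$ for all unit $\eta$, and $T=W$ on a dense set of rays. If $T$ is continuous, $T=W$ on all rays.
\end{corollary}

\begin{proof}
Apply the preceding proof to $\cK=\cH$ and $\Lambda(s\eta)=s^2\Pi(T\eta)$, where $\|\eta\|=1$. The rays $T\eta$ and $W\eta$ coincide whenever $W\eta$ is Pauli unique, and such $\eta$ are dense.
\end{proof}

If the maps $T_t$ form a one-parameter group and each is continuous and satisfies these hypotheses, then $T_t=T_{t/2}^2$ is unitary.

None of the hypotheses can be omitted. The nonlinear gauge transformation $\eta\mapsto\eta\,e^{i\ln|\eta|}$ of \cite{DGN} is a homeomorphism which preserves $w$, so one observable is not enough. A constant map shows that some condition on the range is needed. The map which exchanges the two Gaussians of section 2 and fixes all other rays shows that the last assertion needs continuity.

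\section{Nonlinear Model of Fuzzy Dynamics}

Now let the state obey a first-order equation $i\partial_t\eta=H\eta$. We suppose only that $H$ assigns to each unit vector $\eta\in\cD$ a function $H\eta\in L^1+L^2$, and we put $H(s\eta)=sH\eta$ for $s\ge0$. The map $H$ may be nonlinear and nonlocal. It produces the rates
\[
 \partial_tw=2\im(\bar\eta\,H\eta),\qquad
 \partial_tw_p=2\im\big(\overline{\hat\eta}\;\widehat{H\eta}\big).
\]
We impose three conditions:

(i) the flow continuity equation $\partial_tw=-\operatorname{div}J(\eta)$ holds for all $\eta\in\cD$;

(ii) the rate $\partial_tw_p$ obeys the mixing rule;

(iii) if $f,g\in\cD$ have disjoint supports and $f\ne0$, then $H(f+\varepsilon g)\to Hf$ as distributions when $\varepsilon\downarrow0$.

Condition (iii) says that a separate packet of vanishing amplitude has vanishing influence. It holds for power, logarithmic and Schr\"odinger--Newton terms. It also holds for every local term that is homogeneous of degree one and takes values in $L^1+L^2$, even if the term is discontinuous at states with nodes. Every linear $H$ satisfies (ii) and (iii), so the operators considered in \cite{May} are included.

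\begin{theorem}\label{T2}
Under (i)--(iii) there are a real function $U\in L^1_{\rm loc}(\R^d)$, independent of the state, and real numbers $c(\eta)$ such that
\begin{equation}\label{ham}
 H\eta=-\frac1{2\mu}\Delta\eta+U\eta+c(\eta)\eta\qquad\text{for all }\eta\in\cD .
\end{equation}
\end{theorem}

The last term only changes the overall phase, so the rays obey the linear Schr\"odinger equation. If $H$ depends on time, the theorem applies at each instant.

\begin{proof}
\emph{Step 1: supports.} Put $N\eta=H\eta+\Delta\eta/2\mu$. Condition (i) says that
\begin{equation}\label{real}
 \im(\bar\eta\,N\eta)=0\quad\text{a.e.}
\end{equation}
For $f,g$ as in (iii) this gives $\im\langle g,N(f+\varepsilon g)\rangle=0$, and in the limit $\im\langle g,Nf\rangle=0$. The same holds for $ig$. So $Nf$ vanishes a.e.\ outside $\operatorname{supp}f$, and in particular $Nf\in L^1$.

The Laplacian does not contribute to $\partial_tw_p$. Therefore
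\[
 \Gamma(\eta):=N\eta\star\eta-\eta\star N\eta=i\int\partial_tw_p\,e^{ipy}dp
\]
is quadratic in $\eta$ by (ii). It is supported in $\operatorname{supp}\eta-\operatorname{supp}\eta$.

\emph{Step 2: reference packets.} Let $B$ be the open ball of radius $r$ about the origin, and $B'$ the concentric open ball of radius $r/2$. Take $h\in\cD$ positive on $B'$ and zero elsewhere, and put
\[
 g_1=g_{d+2}=h,\qquad g_{1+k}=h+i\partial_kh\quad(k=1,\dots,d).
\]
Fix $y$ with $|y|>4r$. For $f\in C_c^\infty(B)$ and $\varepsilon>0$ let $\eta=\sum_{j=0}^{d+2}\eta_j$, where $\eta_0=f$ and $\eta_j=\varepsilon\tau_{a_jy}g_j$ for $j\ge1$. By Step 1,
\[
 N\eta=\phi_0+\varepsilon\sum_{j\ge1}\tau_{a_jy}\phi_j ,
\]
with $\phi_0$ supported in $\operatorname{supp}f$ and the other $\phi_j$ in $\overline{B'}$.

Since $\Gamma$ is quadratic, $\Gamma(\eta)=\sum_j\Gamma(\eta_j)+\sum_{i<j}\beta(\eta_i,\eta_j)$, where the map $\beta(u,v)=\Gamma(u+v)-\Gamma(u)-\Gamma(v)$ is symmetric and real-bilinear. The balls of radius $2r$ about the integer multiples of $y$ are disjoint. By the support property, on the ball about $(a_i-a_j)y$ with $i\ne j$ only the term $\beta(\eta_i,\eta_j)$ survives. Comparing this with the definition of $\Gamma(\eta)$ and cancelling powers of $\varepsilon$, we find
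\begin{align}
 \phi_i\star g_j-g_i\star\phi_j&=b_{ij}\qquad(i,j\ge1,\ i\ne j),\label{b1}\\
 \phi_0\star h-f\star\phi_1&=b(f).\label{b2}
\end{align}
Here $b_{ij}$ depends on neither $f$ nor $\varepsilon$, and $b(f)$ is real-linear in $f$ and independent of $\varepsilon$.

\emph{Step 3: rigidity of the references.} Let $\phi_j^0$ be the value of $\phi_j$ for $f=0$ and $\varepsilon=1$, and put $\delta_j=\phi_j-\phi_j^0$. By (\ref{real}), $\im(\bar g_j\delta_j)=0$. In particular $\delta_1$ is real. Equation (\ref{b1}) with $j=d+2$ gives
\[
 \hat\delta_i\,\overline{\hat h}=\hat g_i\,\overline{\hat\delta_{d+2}}\qquad(1\le i\le d+1).
\]
As $\hat g_{1+k}=(1-p_k)\hat g_1$ and $\hat h\ne0$ a.e., it follows that $\hat\delta_{1+k}=(1-p_k)\hat\delta_1$. That is, $\delta_{1+k}=\delta_1+i\partial_k\delta_1$ as distributions. So $\partial_k\delta_1\in L^1$, and
\[
 0=\im(\bar g_{1+k}\delta_{1+k})=h\,\partial_k\delta_1-\delta_1\partial_kh\qquad(k=1,\dots,d).
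\]
Thus $\delta_1/h$ is constant on $B'$. Hence $\phi_1=\phi_1^0+ch$ with a real number $c=c(f,\varepsilon)$.

\emph{Step 4: the potential.} Equation (\ref{b2}) now reads
\[
 (\phi_0-cf)\star h=b(f)+f\star\phi_1^0 .
\]
Correlation with $h$ is injective on $L^1$. So $Lf:=\phi_0-cf$ is independent of $\varepsilon$ and real-linear in $f$. By (\ref{real}), $\im(\bar fLf)=0$, and polarization gives
\begin{equation}\label{pol}
 \im(\bar uLf+\bar fLu)=0\qquad\text{for }u,f\in C_c^\infty(B).
\end{equation}
Take $\chi\in C_c^\infty(B)$ equal to $1$ on $B'$. On $B'$ we have $L\chi=U$ and $L(i\chi)=iU'$, with $U,U'$ real and integrable. Equation (\ref{pol}) with $u=\chi$ and with $u=i\chi$ gives
\[
 \im Lf=U\im f,\qquad\re Lf=U'\re f\qquad\text{on }B' .
\]
The choice $f=\chi$ shows that $U'=U$. Hence for $f\in C_c^\infty(B')$ we have $\phi_0=(U+c(f,\varepsilon))f$.

Let $f\ne0$ and $\varepsilon\downarrow0$. By (iii), $\phi_0\to Nf$ as distributions on $B$. Testing against $f$ shows that $c(f,\varepsilon)$ has a limit $c(f)$, and so $Nf=(U+c(f))f$.

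Finally, compare the functions $U$ obtained for two radii, using $f$ that do not vanish on large compact subsets of the smaller ball $B'$. They differ on that ball by a constant. After adjusting these constants they define one function on $\R^d$.
\end{proof}

Theorem~\ref{T2} shows that every $H$ which satisfies (i) and (iii), and is not of the form (\ref{ham}), distinguishes two finite mixtures with the same density matrix. It does so through the momentum distribution and at first order in time.

The theorem also fixes the form of Newton's second law for a fuzzy point. Under (i)--(iii) the only possible law for $w_p$ is
\begin{equation}\label{force}
\begin{gathered}
 \partial_t(\eta\star\eta)=-i\,\Gamma_U(\eta),\\
 \Gamma_U(\eta)(y)=\int[U(x+y)-U(x)]\,\eta(x+y)\overline{\eta(x)}\,dx .
\end{gathered}
\end{equation}
For $U=0$ this is the law of inertia, $\partial_tw_p=0$. For smooth $U$ its gradient at $y=0$ is the Ehrenfest relation for the mean momentum.

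\section{General Fuzzy Dynamics from Balance Laws}

We now drop the evolution operator and the mixing rule, and consider a single motion of the particle. Let $U$ be a real function such that multiplication by $|U|^{1/2}$ is a compact operator from $\cH^1$ to $\cH$. Examples are $U=0$, bounded potentials vanishing at infinity, and the Coulomb potential in $\R^3$. Then $U:\cH^1\to\cH^{-1}$ is compact. By Ehrling's inequality, for every $\delta>0$,
\begin{equation}\label{fb}
 \int|U||\eta|^2\le\delta\|\nabla\eta\|^2+C_\delta\|\eta\|^2 .
\end{equation}
So $H_U=-\Delta/2\mu+U$ is self-adjoint as a form sum, with form domain $\cH^1$. We write $S_t=e^{it\Delta/2\mu}$.

A family $\eta(t)\in\cH^1$, $t\ge0$, is called an \emph{admissible motion} if, for all $t\ge0$, $\chi\in\cD$ and $y\in\R^d$,
\begin{gather}
 \int\chi\,[w(t)-w(0)]\,dx=\int_0^t\!ds\int\nabla\chi\cdot J(\eta(s))\,dx,\label{A1}\\
 [\eta(t)\star\eta(t)-\eta(0)\star\eta(0)](y)=-i\int_0^t\Gamma_U(\eta(s))(y)\,ds,\label{A2}
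\end{gather}
and the mean energy $\int|p|^2w_p\,dp/2\mu+\int Uw\,dx$ never exceeds its initial value. The integrands are supposed to be measurable in $s$, and no other regularity in time is required. For $U=0$ the energy condition is automatic, and admissibility means just that $w$ obeys the continuity equation and $w_p$ is constant.

For every $\eta\in\cH^1$ the motion $e^{-itH_U}\eta$ is admissible. It conserves energy and lies in $C(\cH^1)\cap C^1(\cH^{-1})$, so (\ref{A1}) and (\ref{A2}) follow by differentiation. The converse holds generically.

\begin{theorem}\label{T3}
There is a dense $G_\delta$ subset $\mathcal G$ of $\cH^1$ such that every admissible motion with $\eta(0)\in\mathcal G$ has the form
\[
 \eta(t)=e^{i\theta(t)}e^{-itH_U}\eta(0),\qquad t\ge0,
\]
with real $\theta(t)$. The normalized vectors of $\mathcal G$ form a dense $G_\delta$ set among all normalized vectors of $\cH^1$.
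\end{theorem}

\begin{proof}
Fix $f\in\cH^1$ and $\varepsilon>0$. Put $g_0=f$, and choose $g_j\in\cH^1$ for $j\ge1$ with $\sum_{j\ge1}\|g_j\|_{\cH^1}<\varepsilon$. We require that $g_1=g_2=g_3$ is a nonzero Gaussian and that the scalar multiples of the $g_j$, $j\ge1$, are dense in $\cH^1$. Put
\[
 \eta_n=\sum_{j\ge0}\tau_{a_jy_n}g_j .
\]
Then $\|\eta_n-f\|_{\cH^1}<\varepsilon$. By dominated convergence in the sums, $\eta_n$ splits with profiles $g_j$.

\medskip\noindent
\emph{Claim.} Let $n$ run over an infinite set of positive integers, let $\phi_n(t)$ be admissible motions with $\|\phi_n(0)-\eta_n\|_{\cH^1}\to0$, and let $t_n\to t$. Then along a subsequence $\phi_n(t_n)$ splits with profiles
\begin{equation}\label{claim}
 \alpha_0=\lambda e^{-itH_U}f,\qquad\alpha_j=\lambda S_tg_j\quad(j\ge1),
\end{equation}
with one common factor $\lambda$.
\medskip

Equation (\ref{A2}) at $y=0$ shows that the norm is conserved. With the energy condition and (\ref{fb}), this bounds $\phi_n(t)$ in $\cH^1$ uniformly in $n$ and $t$. By (\ref{A1}) and (\ref{A2}), the functions
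\begin{equation}\label{aa}
 t\mapsto\int\chi\,|\phi_{n,j}(t)|^2dx,\qquad
 (t,z)\mapsto[\phi_n(t)\star\phi_n(t)](z-y_n)
\end{equation}
are therefore bounded and Lipschitz, uniformly in $n$. We apply the Arzel\`a--Ascoli theorem diagonally, using a countable set of $\chi$ that is dense in $\cD$ for the supremum norm. After passing to a subsequence, the functions (\ref{aa}) converge locally uniformly for all $j$ and all $\chi\in\cD$.

Call $(\alpha_j)$ a \emph{limit at time $t$} if, along some further subsequence and for some $t_n\to t$, we have $\phi_{n,j}(t_n)\rightharpoonup\alpha_j$ in $\cH^1$ for all $j$. By Rellich's theorem the convergence is then strong in $L^2_{\rm loc}$. A limit can be extracted from any subsequence and any $t_n\to t$. So it suffices to show that every limit is a splitting of the form (\ref{claim}).

\emph{Step 1: no mass escapes.} Let $\chi_R(x)=\chi(x/R)$, where $\chi\in\cD$, $0\le\chi\le1$, and $\chi=1$ near the origin. The flows are bounded in $L^1$, so (\ref{A1}) gives
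\[
 \Big|\int\chi_R\,\big(|\phi_{n,j}(t_n)|^2-|\phi_{n,j}(0)|^2\big)dx\Big|\le Ct_n/R .
\]
Letting $n\to\infty$ and then $R\to\infty$, we get $\|\alpha_j\|=\|g_j\|$. Since $\|\phi_n(t_n)\|^2\to\sum\|g_j\|^2$, the sequence $\phi_n(t_n)$ splits with profiles $\alpha_j$.

\emph{Step 2: the references share one multiplier.} We have
\[
 \Gamma_U(\phi)(y)=\langle\tau_y\phi,U\phi\rangle-\langle U\phi,\tau_{-y}\phi\rangle .
\]
Along the subsequence defining a limit, $U\phi_n(t_n)\to U\alpha_0$ strongly in $\cH^{-1}$. The translates in Lemma~\ref{L1}(a) are bounded in $\cH^1$, so they tend to zero weakly in $\cH^1$. If $i,j\ge1$ and $i\ne j$, neither of $\pm(a_i-a_j)$ is of the form $a_k=a_k-a_0$. Hence, for such $i,j$ and every $z$,
\begin{align}
 \Gamma_U(\phi_n(t_n))\big(z+(a_i-a_j)y_n\big)&\to0,\label{f1}\\
 \Gamma_U(\phi_n(t_n))(z-y_n)&\to\langle\tau_z\alpha_1,U\alpha_0\rangle .\label{f2}
\end{align}
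Every subsequence contains a limit, so for each fixed $t_n=s$ the relation (\ref{f1}) holds along the whole sequence. Dominated convergence in (\ref{A2}) and Lemma~\ref{L1}(b) now show that every limit satisfies $\alpha_i\star\alpha_j=g_i\star g_j$. Equivalently,
\[
 \hat\alpha_i\overline{\hat\alpha_j}=\hat g_i\overline{\hat g_j}\qquad(i,j\ge1,\ i\ne j).
\]
The three equations with $i<j\le3$ give $|\hat\alpha_1|=|\hat g_1|>0$. With $u=\hat\alpha_1/\hat g_1$ we obtain
\[
 \hat\alpha_j=u\,\hat g_j\quad(j\ge1),\qquad|u|=1\ \text{a.e.}
\]
We write this as $\alpha_j=u(P)g_j$, where $P=-i\nabla$.

\emph{Step 3: the multiplier is the free propagator.} By the convergence of (\ref{aa}), the densities $|u(P)g_j|^2$ are the same for all limits at time $t$. By the density of the multiples of the $g_j$, so is $|u(P)g|^2$ for every $g\in\cH$. For $k\in\R^d$,
\begin{equation}\label{M}
 \int e^{ikx}|u(P)g|^2dx=\int M_{t,k}(p)\,\overline{\hat g(p+k)}\,\hat g(p)\,dp,
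\end{equation}
where $M_{t,k}(p)=\overline{u(p+k)}\,u(p)$. By polarization $M_{t,k}$ indeed depends only on $t$ and $k$. If two unimodular functions give the same $M_{t,k}$ for all $k$, their ratio is translation invariant and hence constant. So $u$ is determined by $t$ up to a factor $\lambda$. Fix a representative $u_t$, with $u_0=1$.

The flow is insensitive to the factor $\lambda$. Weak convergence in $\cH^1$ together with strong local convergence therefore gives, along the whole sequence and for each $s$,
\[
 \int\nabla\chi\cdot J(\phi_{n,j}(s))\,dx\to\int\nabla\chi\cdot J(u_s(P)g_j)\,dx\qquad(j\ge1).
\]
By dominated convergence $u_t(P)g_j$ obeys (\ref{A1}). The operators $u_t(P)$ are isometries of $\cH^1$, so by density $u_t(P)g$ obeys (\ref{A1}) for every $g\in\cH^1$.

Using $\chi_Re^{ikx}$ and letting $R\to\infty$, we may take $e^{ikx}$ as the test function. Put $\omega_k(p)=(|p+k|^2-|p|^2)/2\mu$. Plancherel's identity gives
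\[
 \int\nabla e^{ikx}\cdot J(u_s(P)g)\,dx
 =i\int\omega_k(p)M_{s,k}(p)\,\overline{\hat g(p+k)}\,\hat g(p)\,dp .
\]
Insert this and (\ref{M}) into (\ref{A1}), and polarize in $g$. Every bounded, compactly supported measurable function $b(p)$ has the form $\overline{\hat g'(p+k)}\,\hat g(p)$ with $g,g'\in\cH^1$. So for all such $b$,
\[
 \int M_{t,k}\,b\,dp=\int b\,dp+i\int_0^t\!ds\int M_{s,k}\,\omega_kb\,dp .
\]
We iterate this equation. The remainder tends to zero, because $|M_{s,k}|=1$ and $\omega_k$ is bounded on the support of $b$. The result is $M_{t,k}=e^{it\omega_k}$, which is the function produced by the multiplier $e^{-it|p|^2/2\mu}$. Hence every limit at time $t$ satisfies $\alpha_j=\lambda S_tg_j$ for all $j\ge1$, with one $\lambda$.

\emph{Step 4: the central profile.} Put $\psi(t)=\bar\lambda\alpha_0$. By Lemma~\ref{L1}(b), the limit of the second function in (\ref{aa}) equals $[\psi(t)\star S_tg_1](z)$. The Fourier transform of $S_tg_1$ has no zeros. So $\psi(t)$ depends only on $t$ and not on the limit chosen. It is bounded in $\cH^1$, and $\psi(0)=f$.

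The right side of (\ref{f2}) at time $s$ is $\langle\tau_zS_sg_1,U\psi(s)\rangle$, which is also independent of the limit chosen. Dominated convergence in (\ref{A2}) at $y=z-y_n$ then gives
\[
 \langle S_tv,\psi(t)\rangle=\langle v,f\rangle-i\int_0^t\langle S_sv,U\psi(s)\rangle\,ds
\]
for $v=\tau_zg_1$. The translates of a Gaussian span a dense subspace of $\cH^1$, so this holds for all $v\in\cH^1$. It is the Duhamel form of the equation $i\partial_t\psi=H_U\psi$ in $\cH^{-1}$.

The difference of two $\cH^1$-bounded solutions lies in $L^\infty(\cH^1)\cap W^{1,\infty}(\cH^{-1})$ and has constant $L^2$ norm, because the form of $H_U$ is real. Hence $\psi(t)=e^{-itH_U}f$, and the Claim is proved.

\emph{Step 5: the generic set.} Write $\dist(\phi,\psi)=\min_\lambda\|\phi-\lambda\psi\|$. For an integer $\nu\ge1$ consider the nonzero $\eta\in\cH^1$ such that every admissible motion starting at $\eta$ satisfies
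\begin{equation}\label{near}
 \dist\big(\eta(t),e^{-itH_U}\eta\big)\le\|\eta\|/\nu\qquad(0\le t\le\nu).
\end{equation}
Let $O_\nu$ be the interior of this set in $\cH^1$.

Suppose that $\eta_n\notin O_\nu$ for infinitely many $n$. The norms $\|\eta_n\|$ have a positive limit. So for infinitely many $n$ there are admissible motions $\phi_n$ with $\|\phi_n(0)-\eta_n\|_{\cH^1}<1/n$ which violate (\ref{near}) at some $t_n\le\nu$. We may assume that $t_n$ converges.

Apply the Claim to $\phi_n(t)$, and then to the admissible motions $e^{-itH_U}\phi_n(0)$. The two sets of profiles differ by a common phase factor. By Lemma~\ref{L1}(c),
\[
 \dist\big(\phi_n(t_n),e^{-it_nH_U}\phi_n(0)\big)\to0
\]
along a subsequence, which is a contradiction.

Thus $\eta_n\in O_\nu$ for large $n$. Since $f$ and $\varepsilon$ were arbitrary, the open set $O_\nu$ is dense. By Baire's theorem $\mathcal G=\bigcap_\nu O_\nu$ is a dense $G_\delta$ set, and (\ref{near}) for all $\nu$ gives the stated form of $\eta(t)$. Each $O_\nu$ is invariant under multiplication by nonzero scalars, which gives the assertion about normalized vectors.
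\end{proof}

\begin{corollary}\label{C2}
Suppose that a theory assigns to each normalized $\eta\in\cH^1$ an admissible motion $T_t\eta$ starting at $\eta$. Suppose also that each $T_t$ is continuous from the $\cH^1$ norm to the distance $\dist$. Then $T_t\eta=e^{-itH_U}\eta$ up to a phase factor, for all $\eta$ and all $t\ge0$.
\end{corollary}

\begin{proof}
The continuous function $\eta\mapsto\dist(T_t\eta,e^{-itH_U}\eta)$ vanishes on a dense set.
\end{proof}

In particular, flow continuity, the law of inertia and continuous dependence on the initial state imply the free Schr\"odinger equation. Neither a group property, nor reversibility, nor differentiability in time is assumed.

The restriction to generic states in Theorem~\ref{T3} cannot be removed. For $U=0$ and real $\eta\ne0$ the flow vanishes, so the constant motion $\eta(t)=\eta$ is admissible. It is not of Schr\"odinger form, since $\Delta$ has no eigenvectors in $\cH$.

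Both laws are also needed. Constant motions always conserve $w_p$, and the evolution in any smooth, compactly supported potential obeys (\ref{A1}). Nor can the law of inertia be weakened to conservation of the mean momentum, which also holds for the cubic nonlinear Schr\"odinger equation.

\section{Discussion}

In \cite{May} the continuity equation selects the Schr\"odinger Hamiltonian among linear differential operators with an additive potential. The results above show that this class need not be prescribed. The missing information is carried by the second distribution already present in FM, that of the momentum. If its rate of change respects mixing, then linearity, locality, the second order and the existence of a potential all follow. Once the resulting balance law is given, the generic motion is fixed without any evolution equation. The proofs make no assumption on nodes or on the connectedness of the support.

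This contrasts with the static situation, where $w$ and $w_p$ fail to determine the state on a dense set \cite{CH}. It also differs from dynamical phase retrieval \cite{PRT}, where the Schr\"odinger equation is given and the state is recovered from $w(x,t)$. Here the equation itself is recovered.

Some limitations should be noted. The kinematics of section 2 is taken from \cite{May}. Theorem~\ref{T1} shows that the set $\cP$ determines its Hilbert space model, but it does not derive $\cP$ from fuzzy topology. In particular, the quantization of circulation \cite{Wal} is built into that kinematics. The set $\mathcal G$ is large in the sense of Baire category, and we give no explicit description of it. The proofs use arbitrarily distant packets and give no stability estimate for approximately valid laws. Spin and magnetic fields are not treated, and Theorem~\ref{T3} does not cover confining potentials.

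\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{L1}]
Put $\sigma_n^k=\sum_{j\le k}\tau_{a_jy_n}\alpha_j$. Correlations vanish at infinity, so $\|\sigma_n^k\|^2\to\sum_{j\le k}\|\alpha_j\|^2$. By weak convergence $\langle\sigma_n^k,\phi_n\rangle$ has the same limit. Hence
\[
 \lim_n\|\phi_n-\sigma_n^k\|^2=\sum_{j>k}\|\alpha_j\|^2 ,
\]
which tends to zero as $k\to\infty$. This gives (c).

For $\sigma_n^k$ in place of $\phi_n$, statement (a) holds because translates going to infinity tend weakly to zero. Statement (b), with $i,j\le k$, follows from
\[
 (\sigma_n^k\star\sigma_n^k)(z+ly_n)=\sum_{i,j\le k}(\alpha_i\star\alpha_j)\big(z+(l-a_i+a_j)y_n\big).
\]
The Cauchy--Schwarz inequality and the limit $k\to\infty$ transfer both statements to $\phi_n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L2}]
The sequence is bounded, so the weak limits $\alpha_j$ exist along the ultrafilter. Let $Q_R$ be the projection onto momenta $|p|\le R$. The vectors $Q_R\phi_{n,j}$ are bounded in $\cH^1$, so by Rellich's theorem they converge to $Q_R\alpha_j$ in $L^2_{\rm loc}$. Moreover,
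\[
 \lim_n\|(1-Q_R)\phi_{n,j}\|^2\le\int_{|p|>R}\rho\,dp ,
\]
which tends to zero as $R\to\infty$. So $\phi_{n,j}\to\alpha_j$ in $L^2_{\rm loc}$.

Put $\rho_j=0$ for $j>2$. By hypothesis $|\phi_{n,j}|^2\to\rho_j$ in $L^1_{\rm loc}$, and hence $|\alpha_j|^2=\rho_j$. Finally, $\|\phi_n\|^2\to\sum_j\int\rho_j=\sum_j\|\alpha_j\|^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L3}]
(a) Integration of the correlations gives $\int\beta_2\cdot\overline{\int\beta_1}=(\int g)^2$. As $|\int\beta_j|\le\int g$, equality holds for both $j$. So each $\beta_j$ has a constant phase, and the two phases agree.

(b) Let $f\in\cH$ and a nonzero $g\ge0$ in $\cD$ be supported in the ball $|x|\le r$, and let $|y|>4r$. Put $\eta=f+\tau_yg+\tau_{3y}g$. A vector with the same fuzzy pair has the form $\beta_0+\tau_y\beta_1+\tau_{3y}\beta_2$, with $|\beta_0|=|f|$ and $|\beta_1|=|\beta_2|=g$. Comparing the two autocorrelations on the balls of radius $2r$ about $2y$ and $-y$, we get
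\[
 \beta_2\star\beta_1=g\star g,\qquad\beta_0\star\beta_1=f\star g .
\]
By (a), $\beta_1=\beta_2=\lambda g$, and the second equation then gives $\beta_0=\lambda f$. So $\eta$ is Pauli unique. Compactly supported $f$ are dense and $g$ may be arbitrarily small, so such $\eta$ are dense in $\cH$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{May} S.N. Mayburov, \emph{Commutative fuzzy geometry and quantum particle dynamics}, arXiv:1807.05223 (2018).
\bibitem{Jor} T.F. Jordan, \emph{Assumptions that imply quantum dynamics is linear}, Phys. Rev. A {\bf 73}, 022101 (2006).
\bibitem{Gis} N. Gisin, \emph{Stochastic quantum dynamics and relativity}, Helv. Phys. Acta {\bf 62}, 363 (1989).
\bibitem{SBG} C. Simon, V. Bu\v zek and N. Gisin, \emph{No-signaling condition and quantum dynamics}, Phys. Rev. Lett. {\bf 87}, 170405 (2001).
\bibitem{WO} M. Wilson and N. Ormrod, \emph{On the origin of linearity and unitarity in quantum theory}, arXiv:2305.20063 (2023).
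\bibitem{DGN} H.-D. Doebner, G.A. Goldin and P. Nattermann, \emph{Gauge transformations in quantum mechanics and the unification of nonlinear Schr\"odinger equations}, J. Math. Phys. {\bf 40}, 49 (1999).
\bibitem{Lue} W. L\"ucke, \emph{Nonlocality in nonlinear quantum mechanics}, arXiv:quant-ph/9904016 (1999); W. L\"ucke and P. Nattermann, \emph{Nonlinear quantum mechanics and locality}, arXiv:quant-ph/9707055 (1997).
\bibitem{Kle} U. Klein, \emph{Schr\"odinger's equation with gauge coupling derived from a continuity equation}, arXiv:0806.4335 (2008).
\bibitem{Dun} J.R. Dunkley, \emph{The converse Madelung question}, arXiv:2511.03552 (2025).
\bibitem{Bon} D.I. Bondar, R. Cabrera, R.R. Lompay, M.Yu. Ivanov and H.A. Rabitz, \emph{Operational dynamic modeling transcending quantum and classical mechanics}, Phys. Rev. Lett. {\bf 109}, 190403 (2012).
\bibitem{KM} B. Khesin and K. Modin, \emph{Madelung hydrodynamics and Poisson geometry of wave functions}, arXiv:2607.01024 (2026).
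\bibitem{LU} E.N. Leith and J. Upatnieks, \emph{Reconstructed wavefronts and communication theory}, J. Opt. Soc. Am. {\bf 52}, 1123 (1962).
\bibitem{Les} B. Leshem et al., \emph{Direct single-shot phase retrieval from the diffraction pattern of separated objects}, Nature Commun. {\bf 7}, 10820 (2016).
\bibitem{Lio} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 1}, 109 (1984).
\bibitem{CH} J.V. Corbett and C.A. Hurst, \emph{Are wave functions uniquely determined by their position and momentum distributions?}, J. Austral. Math. Soc. B {\bf 20}, 182 (1977).
\bibitem{Stu} E.C.G. Stueckelberg, \emph{Quantum theory in real Hilbert space}, Helv. Phys. Acta {\bf 33}, 727 (1960).
\bibitem{MO} V. Moretti and M. Oppio, \emph{Quantum theory in real Hilbert space: how the complex Hilbert space structure emerges from Poincar\'e symmetry}, arXiv:1611.09029 (2016).
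\bibitem{PRT} B. Pineau, J.P.G. Ramos and M.A. Taylor, \emph{Phase retrieval for Schr\"odinger evolutions}, arXiv:2609.30511 (2026).
\bibitem{Wal} T.C. Wallstrom, \emph{Inequivalence between the Schr\"odinger equation and the Madelung hydrodynamic equations}, Phys. Rev. A {\bf 49}, 1613 (1994).
\end{thebibliography}

\end{document}
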